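\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title[Nonconventional large deviations for random fields]{Failure of nonconventional large deviations\\ for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
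Kifer extended the nonconventional invariance principle to random fields, and
Kifer and Varadhan proved nonconventional large deviations for i.i.d.\
sequences. We show that the large deviations principle breaks down for random
fields with affine indices. For three explicit affine bijections of $\bbZ^\nu$,
$\nu\geq5$, there is a polynomial of an i.i.d.\ field whose nonconventional
sums satisfy the invariance principle but have neither a limiting pressure nor
a rate function. For continuous functions on a Bernoulli or Gibbs shift this
failure is generic. The reason is that such sums can detect solutions of
arbitrary Diophantine equations.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Nonconventional ergodic averages (see \cite{Fu}) are built from products
$T^{q_1(n)}f_1\cdots T^{q_\ell(n)}f_\ell$, in which one system is observed at
several times depending on the same $n$. Their convergence in the mean is known
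also for multidimensional $n$, both for polynomials of several variables
\cite{Le} and for commuting $\bbZ^\nu$ actions \cite{Au}. A line of work
started in \cite{Ki1} asks which classical limit theorems of probability remain
true for the corresponding sums
\begin{equation}\label{1.1}
S_N=S_N(F)=\sum_{n\in\Delta_N}F\big(X(q_1(n)),\dots,X(q_\ell(n))\big),\qquad
\Delta_N=\{0,\dots,N-1\}^\nu .
\end{equation}
For $\nu=1$ the list includes the invariance principle \cite{KV1},
Berry--Esseen and local limit theorems \cite{HK} and moderate deviations
\cite{Ha}. In \cite{Ki2} the invariance principle was carried over to mixing
random fields $X(n)$, $n\in\bbZ^\nu$.

Large deviations of $S_N$ are governed by the quantities
\begin{equation}\label{1.2}
Q_N(F)=N^{-\nu}\ln E\exp S_N(F),
\end{equation}
whose limit is called the pressure or the free energy. Since (\ref{1.1}) is a
long range interaction without translation invariance, the usual subadditivity
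argument does not give this limit. The question whether the pressure and the
rate function exist was raised in \cite{CCGR} and answered there for
$\sum X(n)X(2n)$ with independent spins. Kifer and Varadhan \cite{KV2} proved
that both exist for $\nu=1$, $q_j(n)=jn$, bounded i.i.d.\ variables and every
continuous $F$. For random fields the same was shown in \cite{BHL} for products
of two independent spins whose sites are related by a diagonal matrix (see also
\cite{CR}). One would like to have such a theorem for all linear or affine maps
$q_j$ of $\bbZ^\nu$, at least when the $X(n)$ are independent.

Our aim is to show that there is no such theorem. It fails already for $\ell=3$
and the maps
\begin{equation}\label{1.3}
q_1(n)=n,\quad q_2(n)=(n_2,\dots,n_\nu,n_1+1),\quad
q_3(n)=(n_1+n_2,n_2,\dots,n_\nu)
\end{equation}
in every dimension $\nu\geq5$. For an i.i.d.\ field we find a polynomial $F$
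for which $Q_N(F)$ diverges, although each summand in (\ref{1.1}) depends on
boundedly many others and the invariance principle holds. In the dynamical
setup, where $X(n)$ is the orbit of a point under a Bernoulli or Gibbs shift,
divergence is the rule: the pressure exists only for a nowhere dense set of
continuous functions. Moreover, no algorithm can approximate the limit points
of $Q_N(F)$.

For ordinary sums large deviations can fail when $X$ does not mix fast enough
\cite{BD}, but this plays no role here. It is also known that the free energy
on a graph of bounded degree is not determined by its local statistics (see
\cite{BCKL}, \cite{BCG}), and \cite{Di} contains congruence quotients of
$\mathrm{PGL}_4(\bbZ)$ which do not converge in the local-global sense as the
prime varies. Our sums are taken over growing parts of one fixed structure and
$|Q_{N+1}-Q_N|=O(1/N)$, so congruence properties of $N$ cannot cause
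divergence. The sum has to sense the order of magnitude of $N$, while affine
maps look alike at all large scales.

We achieve this by making the configuration in the hyperplane $n_\nu=z$ encode
a solution, of size at most $z$, of a given Diophantine system. If there is no
such solution then a fixed fraction of local constraints must be violated. The
solutions of a Pell equation, which grow geometrically, then make $Q_N$
oscillate. This kind of robust encoding is the idea of probabilistically
checkable proofs \cite{ALMSS}, and we borrow from that theory the linearity
test of \cite{BLR} and the use of expanders to enforce equality of variables
\cite{PY}. The usual constructions design a new graph for each size of the
problem, whereas we have one rule, which does not know $z$, on the graph
prescribed by (\ref{1.3}). The main step is therefore a test for multiplication
of integers which makes only affine queries. It rests on the familiar fact that
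carries form a cocycle (see \cite{Is}).

\section{Preliminaries and main results}\label{sec2}

Unless stated otherwise $\nu\geq5$, $\ell=3$ and the $q_j$ are given by
(\ref{1.3}). These are bijections of $\bbZ^\nu$ which map $\bbZ_+^\nu$ into
itself and $\Delta_N$ into $\Delta_{2N}$, where $\bbZ_+=\{0,1,2,\dots\}$. We
write $|B|$ for the cardinality of a set $B$ and $e_i$ for the coordinate
vectors. The large deviations principle holds for $S_N$ if there is a lower
semicontinuous $I:\bbR\to[0,\infty]$ such that
\begin{align*}
\limsup_{N\to\infty}N^{-\nu}\ln P\{N^{-\nu}S_N\in B\}&\leq-\inf_BI
\quad\mbox{for closed }B,\\
\liminf_{N\to\infty}N^{-\nu}\ln P\{N^{-\nu}S_N\in B\}&\geq-\inf_BI
\quad\mbox{for open }B.
\end{align*}
For bounded $F$ this implies, by Varadhan's lemma (\cite{DZ}, Theorem 4.3.1),
that $Q_N(\lambda F)$ converges for every real $\lambda$.

\begin{theorem}\label{thm2.1}
For each $\nu\geq5$ there is $k_0$ with the following property. Let $X(n)$,
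$n\in\bbZ^\nu$ be bounded i.i.d.\ real random variables whose distribution has
at least $k_0$ points in its support. Then there exist a polynomial $F$ of
three variables and $c>0$ such that
\begin{align}
P\{S_N\geq N^\nu\}&\geq e^{-cN^\nu}&&\mbox{for infinitely many }N,\label{2.1}\\
P\{S_N>0\}&=0&&\mbox{for infinitely many }N.\label{2.2}
\end{align}
Hence $Q_N(\lambda F)$ diverges for all $\lambda>c$ and the large deviations
principle does not hold. If $\nu\geq7$ then $F$ and $c$ can be chosen so that
the logarithmic means $(\ln M)^{-1}\sum_{N\leq M}N^{-1}Q_N(\lambda F)$ also
diverge for all $\lambda>c$.
\end{theorem}

For the dynamical setup let $\Omega=\cA^{\bbZ^\nu}$, where $\cA$ is a finite
set containing $0$ and $1$, and let $X(n)=T^n\omega$, where
$(T^n\omega)(m)=\omega(m+n)$. Of the probability $P$ on $\Omega$ we require
only that for some $\beta_0>0$,
\begin{equation}\label{2.3}
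P\{\omega(n)=\alpha\mid\omega(m),\ m\ne n\}\geq\beta_0\quad\mbox{a.s. for all }
n\in\bbZ^\nu,\ \alpha\in\cA .
\end{equation}
This holds for Bernoulli measures of full support and for Gibbs measures of
shift invariant absolutely summable interactions at any temperature. The space
$C(\Omega^3)$ carries the supremum norm.

\begin{theorem}\label{thm2.2}
Let $\nu\geq5$ and suppose that (\ref{2.3}) holds. Then $Q_N(F)$ diverges, and
the large deviations principle fails, for all $F$ in an open dense subset of
$C(\Omega^3)$. For all $F$ in a dense $G_\delta$ subset, $Q_N(\lambda F)$
diverges for every $\lambda\neq0$.
\end{theorem}

Both theorems come from a deterministic result. An \emph{arithmetic system} is
a finite set of equations in unknowns $w_1,\dots,w_k$ and a parameter $z$, each
of one of the forms
\begin{gather}
c_1w_1+\dots+c_kw_k=cz+c'\qquad(c_i,c,c'\in\bbZ),\label{2.4}\\
w_iw_j=w_l+zw_m.\label{2.5}
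\end{gather}
When $\nu\geq7$ we also allow equations $2^{w_i}=w_j$. The \emph{solvability
set} $A$ of the system consists of all integers $z\geq1$ for which it has a
solution in $\{0,\dots,z\}^k$. Plain products $w_iw_j=w_l$ are obtained by
adding the equation $w_m=0$.

A \emph{rule} is a function $G:\Sigma^3\to\{0,1\}$, where $\Sigma$ is a finite
set. For a configuration $x\in\Sigma^{\bbZ^\nu}$ the number of its violations
in $\Delta_N$ is
\[
H_N(x)=\sum_{n\in\Delta_N}G\big(x(q_1(n)),x(q_2(n)),x(q_3(n))\big).
\]

\begin{theorem}\label{thm2.3}
For each $\nu\geq5$ there are $\delta>0$ and $K\geq2$, depending only on $\nu$,
and an algorithm which assigns to every arithmetic system a rule with the
following properties. Here $A$ is the solvability set and $C$ is a constant
depending on the system.

(i) For every configuration $x$ and all $N$,
\[
H_N(x)\geq\delta\sum_{1\leq z\leq N/K,\ z\notin A}z^{\nu-1}-CN^{\nu-1}.
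\]

(ii) There is a configuration $x^*$ such that for all $N$,
\[
H_N(x^*)\leq N^{\nu-1}\big(|\{1,\dots,N\}\setminus A|+C\big),
\]
and for each $R$ at most $\exp(CR^{\nu-1})$ different patterns appear in $x^*$
on translates of $\Delta_R$.
\end{theorem}

For ordinary sums of a local function of an i.i.d.\ field, $Q_N$ is within an
explicit $O(1/N)$ of its limit. Nothing of this kind survives here.

\begin{corollary}\label{cor2.4}
Fix $\nu\geq5$. There is no algorithm which, given a finite set $\Sigma$ and
$F:\Sigma^3\to\bbZ$, returns a rational number within distance $1$ of the
interval $[\liminf Q_N(F),\limsup Q_N(F)]$, where the $X(n)$ are independent
and uniform on $\Sigma$.
\end{corollary}

With more maps, two values of the spins and pair interactions suffice.

\begin{corollary}\label{cor2.5}
For $\nu\geq5$ there are finitely many pairs $(p_i,p_i')$ of injective affine
maps of $\bbZ^\nu$ such that the maximal density of a subset of $\Delta_N$
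containing none of the sets $\{p_i(n),p'_i(n)\}$, $n\in\bbZ^\nu$ has no limit.
There are also injective affine maps $q_1,\dots,q_\ell$ and a polynomial $F$ of
degree two such that for independent $X(n)$ uniform on $\{0,1\}$ the sequence
$Q_N(\lambda F)$ diverges for all large $\lambda$.
\end{corollary}

The next statement, proved by standard methods, shows that the failure in
Theorem \ref{thm2.1} cannot be seen at the level of Gaussian fluctuations, and
that three maps are the fewest for which the pressure can diverge there.

\begin{proposition}\label{prop2.6}
Let $\nu,\ell\geq1$, let $q_1,\dots,q_\ell$ be injective affine maps of
$\bbZ^\nu$, let the $X(n)$ be i.i.d.\ and let $F$ be bounded and measurable.
Denote the summands in (\ref{1.1}) by $Y(n)$. Then
\[
\xi_N(t)=N^{-\nu/2}\sum_{n:\ 0\leq n_i<\lfloor Nt_i\rfloor\ \forall i}
(Y(n)-EY(n)),\qquad t\in[0,1]^\nu
\]
converges in distribution to a Gaussian random field, and $Q_N(\lambda F)$
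converges to an analytic function of $\lambda$ near $0$. If $\ell=2$ then
$Q_N(\lambda F)$ converges for all $\lambda$.
\end{proposition}

Theorem \ref{thm2.3} is proved in three steps. In Section \ref{sec3} we express
the statement $z\in A$ by linear relations which an integer valued function on
$(\bbZ/z\bbZ)^r$ must satisfy at most points. In Section \ref{sec4} we replace
integer values by a finite alphabet independent of $z$, and in Section
\ref{sec5} we transfer the result to the lattice and to the maps (\ref{1.3}).
Theorems \ref{thm2.1} and \ref{thm2.2} and the corollaries are derived in
Section \ref{sec6}, and Proposition \ref{prop2.6} in Section \ref{sec7}.

\begin{remark}\label{rem2.7}
(i) In Theorem \ref{thm2.2} the summand $+1$ in $q_2$ can be absorbed into $F$.
So this theorem holds also for three linear maps, that is, for three commuting
$\bbZ^\nu$ actions as in \cite{Au}.

(ii) Iterating $(x,y)\mapsto(x+y)^2+x$ gives an injective polynomial
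$\bbZ_+^\nu\to\bbZ_+$. Composing it with (\ref{1.3}) we obtain Theorem
\ref{thm2.1} for an i.i.d.\ \emph{sequence} observed along three polynomials of
five variables. This is the other multiparameter setup mentioned in \cite{Ki2}.

(iii) Our results say nothing about the dilations $q_j(n)=jn$. We also do not
know what happens for $2\leq\nu\leq4$, or whether Theorem \ref{thm2.1} holds
for some linear maps without constant terms.
\end{remark}

\section{Testing Diophantine equations}\label{sec3}

Set $\bbZ_z=\bbZ/z\bbZ$ and let $\res t\in\{0,\dots,z-1\}$ be the
representative of $t\in\bbZ_z$. The symbol $\Pr$ refers to independent uniform
choices of the variables involved. For a function $g$ on $\bbZ_z$ put
\[
\partial g(a,b)=g(a)+g(b)-g(a+b),\qquad\nabla g(a)=g(a+1)-g(a).
\]
On $\bbR^k$ and on $\bbR^k/\bbZ^k$ we denote by $\|\cdot\|$ the distance to
zero in the maximum metric. We begin with a version of the linearity test of
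\cite{BLR} (for approximate versions of this test see \cite{KMS} and references
there). It will be important that the constants do not depend on $z$ and $k$.

\begin{lemma}\label{lem3.1}
Let $g$ map $\bbZ_z$ to $\bbR^k$ or to $\bbR^k/\bbZ^k$ and suppose that
$\Pr\{\|\partial g\|>\eta\}\leq\ve$, where $0\leq\eta<1/24$ and $\ve<1/6$. Then
$\Pr\{\|g-\chi\|>9\eta\}\leq3\ve$ for some homomorphism $\chi$. Thus $\chi=0$
in the first case and $\chi(t)=\xi t/z$ with $\xi\in\bbZ_z^k$ in the second.
\end{lemma}
\begin{proof}
Set $g_t(s)=g(t+s)-g(s)$. We have
$g_t(s)-g_t(s')=\partial g(t+s,s')-\partial g(t+s',s)$. So, fixing a suitable
$s'$, we find for every $t$ a value $h(t)$ with
\[
\Pr\nolimits_s\{\|g_t(s)-h(t)\|>2\eta\}\leq2\ve .
\]
Since $g(t)-g_t(s)=\partial g(t,s)$, it follows that
$\Pr\{\|g-h\|>3\eta\}\leq3\ve$. Since $g_{t+t'}(s)=g_t(t'+s)+g_{t'}(s)$ and
$6\ve<1$, we also have $\|\partial h(t,t')\|\leq6\eta$ for all $t,t'$. Let
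$\rho(t,t')\in\bbR^k$ be the representative of $\partial h(t,t')$ of norm at
most $6\eta$. The identity
\[
\rho(t,t')+\rho(t+t',s)=\rho(t',s)+\rho(t,t'+s)
\]
holds modulo $\bbZ^k$, and so it holds exactly because $24\eta<1$. Averaging it
in $s$ gives $\rho=\partial\bar\rho$, where $\bar\rho(t)$ is the mean of
$\rho(t,\cdot)$. Hence $\chi=h-\bar\rho$ is a homomorphism within $6\eta$ of
$h$.
\end{proof}

A \emph{query} is a surjective affine map between integer lattices. Its
reduction modulo $z$ carries the uniform distribution to the uniform one. A
\emph{linear condition} is a finite combination of equations of the form
(\ref{2.4}) by means of ``and'' and ``or''. Equivalently, it says that one of
finitely many linear systems is satisfied.

An \emph{integer test of rank $r$} consists of queries
$L_1,\dots,L_p:\bbZ^{r+1}\to\bbZ^r$ and a linear condition on $pk$ unknowns. A
function $\theta:\bbZ_z^r\to\bbZ^k$, called a \emph{table}, \emph{passes} at
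$a\in\bbZ_z^{r+1}$ if $(\theta(L_1a),\dots,\theta(L_pa))$ satisfies this
condition. The test \emph{recognizes $A$ with gap $\ve$} if for all
sufficiently large $z$ the following holds:
\begin{itemize}
\item if $z\in A$ then some table with values in $\{0,\dots,z\}^k$ passes at
every point;
\item if $z\notin A$ then every table with values in $\bbZ^k$ fails with
probability at least $\ve$.
\end{itemize}

\begin{lemma}\label{lem3.2}
Let $\cC$ be a condition on $w\in\bbZ^k$ consisting of a linear condition and
finitely many equations (\ref{2.5}). There is an integer test of rank one, whose
queries send $(a,b)$ to $a$, $b$, $a+b$ and $a+1$, for tables $\theta=(w,g)$
with auxiliary components $g$, such that for every $z\geq1$:

(i) if $w^*\in\{0,\dots,z\}^k$ satisfies $\cC$ then some table with
$w\equiv w^*$ and all components in $\{0,\dots,z\}$ passes everywhere;

(ii) if a table fails with probability at most $\ve\leq1/20$ then
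$\Pr\{w(a)\neq w^*\}\leq\ve$ for some $w^*\in\bbZ^k$ satisfying $\cC$.
\end{lemma}
\begin{proof}
We require that $w(a)=w(b)$ and that $w(a)$ satisfy the linear condition. Write
an equation (\ref{2.5}) as $uv=s+zh$, where $u,v,s,h$ are components of $w(a)$.
For each such equation we introduce components $g_1,g_2,g_3$ and require that
for some $c,c',d,d'\in\{0,1\}$,
\begin{equation}\label{3.1}
\begin{aligned}
\partial g_1(a,b)&=cz,&\partial g_2(a,b)&=c'z,&\partial g_3(a,b)&=cu-c',\\
\nabla g_1(a)&=v-dz,&\nabla g_2(a)&=s-d'z,&\nabla g_3(a)&=h-du+d'.
\end{aligned}
\end{equation}
All this is a linear condition.

To prove (i) take
\[
g_1(a)=\res{va},\qquad g_2(a)=\res{sa},\qquad g_3=(ug_1-g_2)/z .
\]
Since $uv\equiv s$ modulo $z$, we have
$g_3=\lfloor ug_1/z\rfloor\in\{0,\dots,z\}$. The relations for $g_1$ and $g_2$
hold with $c,c',d,d'$ equal to the corresponding carries, and those for $g_3$
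follow from them and from $uv=s+zh$.

To prove (ii) choose $b$ such that $w^*=w(b)$ satisfies
$\Pr\{w(a)\ne w^*\}\leq\ve$. With probability at least $1-2\ve$ the table
passes at $(a,b)$ and $w(a)=w^*$. In particular, $w^*$ satisfies the linear
condition. Take now $u,v,s,h$ from $w^*$ and set $D=ug_1-g_2-zg_3$. On the same
event (\ref{3.1}) gives
\begin{equation}\label{3.2}
\partial D(a,b)=0\quad\mbox{and}\quad\nabla D(a)=uv-s-zh .
\end{equation}
By Lemma \ref{lem3.1} with $\eta=0$ we have $\Pr\{D\neq0\}\leq6\ve$. As
$14\ve<1$, there is a point where (\ref{3.2}) holds and $D(a)=D(a+1)=0$. Hence
$uv=s+zh$.
\end{proof}

\begin{proposition}\label{prop3.3}
The solvability set of any arithmetic system is recognized with gap $1/3600$ by
an integer test of rank $\nu-4$ whose queries depend only on $\nu$.
\end{proposition}
\begin{proof}
The rank of a test can be raised by one without changing the gap: replace $L_j$
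by $(a,a_0)\mapsto(L_ja,a_0)$, so that a new table is a family of old ones
indexed by $a_0$. It suffices therefore to construct a test of rank one for
systems without exponential equations and a test of rank three for all systems.

For each unknown $w_i$ add equations, with new unknowns, saying that $w_i$ and
$z-w_i$ are sums of four squares. By Lagrange's theorem the enlarged system has
a solution in $\{0,\dots,z\}$ if $z\in A$, and it has no solution in integers
if $z\notin A$. If there are no exponential equations, Lemma \ref{lem3.2}
completes the proof.

In the general case apply Lemma \ref{lem3.2} to the equations which are not
exponential. For each equation $2^j=y$, where $j,y$ are components of $w(a)$,
add to the table components $\iota,g,Y$. Require in addition that $y$ and the
values of $Y$ at $a,b,a+b,a+1$ be positive and that for some
$c,c',d,d'\in\{0,1\}$,
\begin{equation}\label{3.3}
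\begin{aligned}
\partial\iota(a,b)&=cz,&\partial g(a,b)&=c'z,&2^{c'}Y(a)\cdot Y(b)&=y^c\cdot Y(a+b),\\
\nabla\iota(a)&=1-dz,&\nabla g(a)&=j-d'z,&y^d\cdot Y(a+1)&=2^{d'}Y(a)\cdot1.
\end{aligned}
\end{equation}
We call the whole requirement, which is not linear, the outer condition. If
$z\in A$ then it is met everywhere with
\begin{equation}\label{3.4}
\iota(a)=\res a,\qquad g(a)=\res{ja},\qquad
Y(a)=2^{(j\iota(a)-g(a))/z}=2^{\lfloor j\res a/z\rfloor}.
\end{equation}
Conversely, suppose that a table violates it with probability at most $1/20$.
Lemma \ref{lem3.2}(ii) gives a solution $w^*$ of the equations which are not
exponential. Take $j$ and $y\geq1$ from $w^*$ and set
$D=z\log_2\max(Y,1)+g-\iota\log_2y$. Where the outer condition holds and
$w(a)=w^*$ we have $\partial D=0$ and $\nabla D=j-\log_2y$. The argument
following (\ref{3.2}) shows that $2^j=y$, and so $z\in A$.

It remains to check the outer condition by a linear one. Both nonlinear
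equations in (\ref{3.3}) are written as $u_1\cdot u_2=u_3\cdot u_4$, where each
factor is linear in the table once $c,c',d,d'$ are fixed. For the table
(\ref{3.4}) the factors belong to $\{0,\dots,z\}$, since $2Y\leq y$ if $j\geq1$
and $c'=d'=0$ if $j=0$. Such an equation is expressed by two equations
(\ref{2.5}) with a common right hand side, and positivity is expressed by four
squares. Thus there is a condition $\cC$ as in Lemma \ref{lem3.2}, whose
unknowns are the four values of the outer table and some auxiliary numbers,
with two properties. Every integer solution of $\cC$ satisfies the outer
condition, and for $z\in A$ the four values of the table built above extend to
a solution of $\cC$ in $\{0,\dots,z\}$.

Now consider pairs of tables $(\theta,\theta')$ on $\bbZ_z^3$. At a point
$(a,b,a',b')$ we require that $\theta'(a,b,\cdot)$ pass at $(a',b')$ the test
of Lemma \ref{lem3.2} for $\cC$, and that the components of $\theta'(a,b,a')$
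which stand for the four outer values be equal to
\begin{equation}\label{3.5}
\theta(a,a',b'),\quad\theta(b,a',b'),\quad\theta(a+b,a',b'),\quad
\theta(a+1,a',b').
\end{equation}
This is an integer test of rank three with eight fixed queries. If $z\in A$ it
is passed everywhere when $\theta$ is the outer table as a function of the
first variable and $\theta'(a,b,\cdot)$ is given by Lemma \ref{lem3.2}(i).

Suppose that some pair fails with probability at most $\ve^2$, where
$\ve=1/60$. For all but a fraction $\ve$ of the pairs $(a,b)$ it fails for at
most a fraction $\ve$ of the pairs $(a',b')$. For such $(a,b)$, by Lemma
\ref{lem3.2}(ii), the values (\ref{3.5}) satisfy the outer condition for all
but a fraction $2\ve$ of the pairs $(a',b')$. Hence for some fixed $(a',b')$
the table $\theta(\cdot,a',b')$ violates the outer condition with probability
at most $3\ve=1/20$, and so $z\in A$.
\end{proof}

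\section{Passing to a finite alphabet}\label{sec4}

A \emph{finite test in $m$ variables} consists of a finite alphabet $\Lambda$,
queries $M_1,\dots,M_{p'}:\bbZ^m\to\bbZ^{m-2}$ and a set
$\cP\subset\Lambda^{p'}\times\{0,1\}$. A table $f:\bbZ_z^{m-2}\to\Lambda$
passes at $u\in\bbZ_z^m$ if
\[
\big(f(M_1u),\dots,f(M_{p'}u),c(u)\big)\in\cP,
\]
where the carry $c(u)$ equals $1$ if $\res{u_1}+\res{u_2}\geq z$ and $0$
otherwise. Recognition with gap $\ve$ is defined as before, with
$\Lambda$-valued tables in both clauses.

We will represent an integer $\theta$ by rounded values of the character
$t\mapsto\theta t/z$, which determine $\theta$ modulo $z$, together with a
rounded value of the real number $\theta/z$. Two different characters are far
apart at many points, so rounded data suffice to check exact equations.

\begin{proposition}\label{prop4.1}
Suppose that $A$ is recognized with gap $\ve$ by an integer test of rank $r$
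with queries $L_1,\dots,L_p$. Then $A$ is recognized with gap $\ve/(100p)$ by a
finite test in $r+3$ variables whose queries depend only on $L_1,\dots,L_p$.
\end{proposition}
\begin{proof}
The integer test asks that one of finitely many systems of equations
\begin{equation}\label{4.1}
\sum_{j=1}^p\alpha_j\cdot\theta(L_ja)+\beta z+\gamma=0\qquad
(\alpha_j\in\bbZ^k,\ \beta,\gamma\in\bbZ)
\end{equation}
hold. Let an integer $W\geq1$ bound the sum of the absolute values of all
coefficients of each equation. Set $\eta=1/(1000W)$ and assume that
$z\geq1/\eta$.

The new table is $f=(\phi,\psi,\tau,\kappa)$ on $\bbZ_z^{r+1}$. Its first three
components take values in $(\eta\bbZ/\bbZ)^k$, $([0,1]\cap\eta\bbZ)^k$ and
$[0,1]\cap\eta\bbZ$, respectively, and we write their argument as $(t,b)$ with
$t\in\bbZ_z$, $b\in\bbZ_z^r$. The component $\kappa$ names one of the systems.
At a point $u=(t,t',a)$, where $a\in\bbZ_z^{r+1}$, we require for each
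$b\in\{L_1a,\dots,L_pa\}$ that
\begin{equation}\label{4.2}
\begin{gathered}
\|\phi(t,b)+\phi(t',b)-\phi(t+t',b)\|\leq3\eta,\qquad\psi(t,b)=\psi(t',b),\\
\|\phi(t+1,b)-\phi(t,b)-\psi(t,b)\|\leq3\eta,\\
|\tau(t,b)+\tau(t',b)-\tau(t+t',b)-c(u)|\leq3\eta,
\end{gathered}
\end{equation}
and for each equation (\ref{4.1}) of the system $\kappa(a)$ that
\begin{equation}\label{4.3}
\begin{gathered}
\Big\|\sum_j\alpha_j\cdot\phi(t,L_ja)+\gamma\tau(t,L_1a)\Big\|\leq W\eta,\\
\Big|\sum_j\alpha_j\cdot\psi(t,L_ja)+\beta\Big|\leq2W\eta .
\end{gathered}
\end{equation}
In this proof $\|\cdot\|$ is always taken modulo one and $|\cdot|$ is the
maximum norm of a real vector. The maps sending $u$ to $(t,L_ja)$,
$(t',L_ja)$, $(t+t',L_ja)$, $(t+1,L_ja)$ and $a$ are surjective, so this is a
finite test.

Let $\theta$ with values in $\{0,\dots,z\}^k$ pass the integer test everywhere.
Take for $\phi(t,b)$, $\psi(t,b)$ and $\tau(t,b)$ the quantities
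$\theta(b)t/z$, $\theta(b)/z$ and $\res t/z$ rounded down to multiples of
$\eta$, and for $\kappa(a)$ a system satisfied at $a$. Then (\ref{4.2}) and
(\ref{4.3}) hold everywhere; for the last inequality we use
$|\gamma|/z\leq W\eta$.

Conversely, let $f$ be any table and $\ve_0=1/(100p)$. Call $b\in\bbZ_z^r$
regular if (\ref{4.2}) fails for at most a fraction $\ve_0$ of the pairs
$(t,t')$. For such $b$ apply Lemma \ref{lem3.1} to $\phi(\cdot,b)$ and to the
real function $\tau(t,b)-\res t/z$. We obtain $\xi(b)\in\bbZ_z^k$ and
$\psi^*(b)\in\bbR^k$ such that for all but a fraction $7\ve_0$ of the points
$t$,
\begin{equation}\label{4.4}
\|\phi(t,b)-\xi(b)t/z\|\leq27\eta,\quad|\tau(t,b)-\res t/z|\leq27\eta,\quad
\psi(t,b)=\psi^*(b).
\end{equation}
There is $t$ for which (\ref{4.4}) holds at both $t$ and $t+1$ and the second
line of (\ref{4.2}) holds too. So $\|\xi(b)/z-\psi^*(b)\|\leq57\eta$, and we
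can choose $\theta(b)\in\bbZ^k$ with
\begin{equation}\label{4.5}
\theta(b)\equiv\xi(b)\ \mbox{modulo }z,\qquad|\theta(b)/z-\psi^*(b)|\leq57\eta .
\end{equation}
For all other $b$ put $\theta(b)=0$.

Call $a$ good if $f$ fails at $(t,t',a)$ for at most a fraction $\ve_0$ of the
pairs $(t,t')$. We claim that $\theta$ passes at every good $a$. All the points
$L_ja$ are then regular. Outside a fraction $(7p+1)\ve_0\leq0.08$ of the points
$t$ we have both (\ref{4.3}) and (\ref{4.4}) for all $b=L_ja$. Let the integer
$D$ be the left hand side of an equation (\ref{4.1}) of the system $\kappa(a)$.
For such $t$ we get from (\ref{4.3})--(\ref{4.5}) that
\[
\|Dt/z\|\leq28W\eta<1/6\quad\mbox{and}\quad|D|/z\leq60W\eta<1 .
\]
By the first inequality the mean of $\cos(2\pi Dt/z)$ over $t\in\bbZ_z$ is at
least $0.92/2-0.08>0$, and so $z$ divides $D$. By the second, $D=0$, which
proves the claim.

If $z\notin A$ is large, it follows that at least a fraction $\ve$ of the
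points $a$ are not good. Hence $f$ fails with probability at least $\ve\ve_0$.
\end{proof}

\section{Expanders and the three maps}\label{sec5}

In this section we prove Theorem \ref{thm2.3}. Put $m=\nu-1$. By Propositions
\ref{prop3.3} and \ref{prop4.1} the set $A$ is recognized by a finite test
$(\Lambda,M_1,\dots,M_{p'},\cP)$ in $m$ variables whose queries and gap depend
only on $\nu$. Each entry of its table is read at about $z^2$ points, while a
site enters (\ref{1.1}) at most three times. So we will keep $z^2$ copies of
each entry and compare them along the edges of an expander.

We rely on the following theorem of Margulis \cite{Ma} and Gabber and Galil
\cite{GG} (see \cite{Lee} for exactly these generators). There is $h>0$ such
that for every $z$ and every $B\subset\bbZ_z^2$ with $|B|\leq z^2/2$,
\[
\sum_\sigma|\{v\in B:\sigma v\notin B\}|\geq h|B|,
\]
where $\sigma$ runs over the four maps sending $(x,y)$ to $(x+1,y)$,
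$(x,y+1)$, $(x+y,y)$ and $(x,x+y)$. Let $g^*$ be a most frequent value of a
function $g$ on $\bbZ_z^2$. Applying this to all other level sets of $g$ we
obtain
\begin{equation}\label{5.1}
\Pr\{g\neq g^*\}\leq h^{-1}\sum_\sigma\Pr\{g\circ\sigma\neq g\}.
\end{equation}

Write points of $\bbZ^\nu$ as $n=(u,z)$ with $u\in\bbZ^m$. Let $\cS$ consist of
the maps $u\mapsto u+e_i$ and $u\mapsto u+u_je_i$, $i\neq j$. They generate
$\mathrm{SL}_m(\bbZ)\ltimes\bbZ^m$, which acts transitively, by composition on
the right, on queries $\bbZ^m\to\bbZ^{m-2}$. Let $\pi$ be the projection on the
first $m-2$ coordinates. Fix a finite set $\cV$ of queries which contains
$\pi,M_1,\dots,M_{p'}$ and is connected when $L$ is joined to $L\sigma$ for
$\sigma\in\cS$. It depends only on $\nu$.

Consider configurations $y$ on $\bbZ^\nu$ with components $y_L\in\Lambda$,
$L\in\cV$ and $o_1,o_2\in\{0,1\}$. At $n=(u,z)\in\bbZ_+^\nu$ we impose the
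conditions
\begin{itemize}
\item[(a)] $y_L(u+ze_i,z)=y_L(u,z)$ for all $L\in\cV$ and $i\leq m$;
\item[(b)] $y_L(\sigma u,z)=y_{L\sigma}(u,z)$ whenever $\sigma\in\cS$ and
$L,L\sigma\in\cV$;
\item[(c)] $o_i(u+ze_i,z)=1$ and $o_i(u,z+u_i+1)=0$ for $i=1,2$;
\item[(d)] if $o_1(n)=o_2(n)=0$ then
$\big(y_{M_1}(n),\dots,y_{M_{p'}}(n),o_1(u+u_2e_1,z)\big)\in\cP$.
\end{itemize}
Let $\tilde H_N(y)$ be the number of $n\in\Delta_N$ at which one of them fails.

\begin{lemma}\label{lem5.1}
There are $\delta_1>0$ depending only on $\nu$ and $z_0\geq1$ depending on the
system such that for all $y$ and $N$,
\begin{equation}\label{5.2}
\tilde H_N(y)\geq\delta_1\sum_{z_0\leq z\leq N/2,\ z\notin A}z^{\nu-1}.
\end{equation}
Moreover, some configuration $y^*$ satisfies (a)--(d) at all
$(u,z)\in\bbZ_+^\nu$ with $z\in A$, $z\geq z_0$, and each component of $y^*$ is
invariant under a nonzero translation.
\end{lemma}
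\begin{proof}
Let both clauses of the definition of recognition hold for $z\geq z_0$. For
such $z\in A$ take a table $f_z$ which passes everywhere and put
$y^*_L(u,z)=f_z(Lu)$. For all other $z\in\bbZ$ let $y_L^*(\cdot,z)$ be a fixed
letter. Let $o_i^*(u,z)$ equal $1$ if $u_i\geq z$ and $0$ otherwise. When
$0\leq u_1,u_2<z$ we have $o_1^*(u+u_2e_1,z)=c(u)$, and so (a)--(d) hold where
claimed. The component $y_L^*$ is invariant under the kernel of the linear part
of $L$, and $o_i^*$ is invariant under $e_3$.

Now let $y$ be arbitrary. If $o_i\neq o_i^*$ at $(u,z)\in\Delta_N$ then (c)
fails at $(u-ze_i,z)$ when $u_i\geq z$, and at $(u,z-u_i-1)$ when $u_i<z$. In
each case this point belongs to $\Delta_N$. Call a site bad if one of (a)--(d)
fails there or $(o_1,o_2)\neq(o_1^*,o_2^*)$ there. We see that $\Delta_N$
contains at most $5\tilde H_N(y)$ bad sites.

Fix $z\notin A$ with $z_0\leq z\leq N/2$, and let $\ve z^m$ be the number of
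bad sites in $\{0,\dots,2z-1\}^m\times\{z\}\subset\Delta_N$. It suffices to
bound $\ve$ from below by a constant depending only on $\nu$. Identify
$\bbZ_z^m$ with $\{0,\dots,z-1\}^m\times\{z\}$ and let $\bar y_L$ be the
restriction of $y_L$ to this set. For $u$ in this set and $\sigma\in\cS$ the
point $\sigma u$ equals $u'$ or $u'+ze_i$, where $u'$ is its reduction modulo
$z$. By (b) at $u$ and (a) at $u'$,
\begin{equation}\label{5.3}
\Pr\{\bar y_L\circ\sigma\neq\bar y_{L\sigma}\}\leq2\ve\quad\mbox{whenever }
L,L\sigma\in\cV .
\end{equation}
The four elements of $\cS$ which involve only the last two coordinates satisfy
$\pi\sigma=\pi$. Applying (\ref{5.1}) in each fiber of $\pi$ we find a table
$f:\bbZ_z^{m-2}\to\Lambda$ with $\Pr\{\bar y_\pi\neq f\circ\pi\}\leq8\ve/h$.
Each $\sigma$ permutes $\bbZ_z^m$, so by (\ref{5.3}) the probability
$\Pr\{\bar y_L\neq f\circ L\}$ changes by at most $2\ve$ along an edge of
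$\cV$. Hence it is at most $(8/h+2|\cV|)\ve$ for all $L\in\cV$.

By (d), the table $f$ passes at $u$ unless $(u,z)$ is bad, or $(u+u_2e_1,z)$ is
bad, or $\bar y_{M_j}(u)\neq f(M_ju)$ for some $j$. So it fails with
probability at most $(2+p'(8/h+2|\cV|))\ve$. Since $z\notin A$, this is not
less than the gap of the test, which gives the required bound on $\ve$.
\end{proof}

It remains to express (a)--(d) through $q_2$ and $q_3$. Some care is needed
because violations are counted only in $\bbZ_+^\nu$. Call an affine map
$\gamma$ \emph{admissible} if $\gamma=s_l\cdots s_1$, where
$s_i\in\{q_2^{\pm1},q_3^{\pm1}\}$ and the linear parts of all the products
$s_i\cdots s_1$ have nonnegative entries.

\begin{lemma}\label{lem5.2}
All translations $t_v:n\mapsto n+v$, all shears $B_{ij}:n\mapsto n+n_je_i$,
$i\neq j$, and their compositions are admissible.
\end{lemma}
\begin{proof}
The maps $q_2$, $q_2^{-1}$, $q_3$ are admissible, and so are compositions of
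admissible maps. We can also cancel: if $\alpha$ and $\alpha\gamma$ are
admissible and $\gamma$ has nonnegative linear part then $\gamma$ is
admissible. Indeed, follow the word for $\alpha\gamma$ and then undo the word
$s_l\cdots s_1$ for $\alpha$; the new partial products are
$s_i\cdots s_1\gamma$.

We have $q_2^{\pm\nu}=t_{\pm\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$, and
$t_{\mp\mathbf 1}q_3t_{\pm\mathbf 1}=q_3t_{\pm e_1}$. By cancellation
$t_{\pm e_1}$ is admissible, and conjugating by powers of $q_2$ and composing
we obtain all translations. Hence the cyclic permutation $t_{-e_\nu}q_2$ is
admissible. Conjugating $q_3=B_{12}$ by its powers gives all $B_{i,i+1}$, with
indices taken modulo $\nu$. Finally, $B_{ij}B_{jk}=B_{jk}B_{ij}B_{ik}$ for
distinct $i,j,k$, so cancellation and induction on $k-i$ modulo $\nu$ give all
$B_{ik}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
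Together, (a)--(d) form a fixed condition on the values $y(\gamma n)$,
$\gamma\in\cW$, where $\cW$ is a finite set of maps depending only on $\nu$.
These maps are admissible by Lemma \ref{lem5.2}. Fix a word $s_l\cdots s_1$ for
each of them and let $\cU$ consist of all products
$\gamma_i=s_l\cdots s_{i+1}$, $0\leq i\leq l$, arising from these words. It
contains $\cW$ and the identity. Set
$\Sigma=(\Lambda^{\cV}\times\{0,1\}^2)^{\cU}$. We declare that
$G(x(n),x(q_2n),x(q_3n))=0$ if and only if
\begin{equation}\label{5.4}
x_\gamma(q_jn)=x_{\gamma q_j}(n)\quad\mbox{whenever }j\in\{2,3\}
\mbox{ and }\gamma,\gamma q_j\in\cU,
\end{equation}
and (a)--(d) hold with $x_\gamma(n)$ in place of $y(\gamma n)$. Every step
leading from the system to $G$ is effective.

The configuration $x^*_\gamma=y^*\circ\gamma$ satisfies the bound in (ii). Each
of its components is invariant under a translation by some $v\neq0$. On a
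translate of $\Delta_R$ such a component is determined by its values at the
$O(R^{\nu-1})$ sites $n$ for which $n-v$ lies outside of this cube. This proves
(ii).

For (i) take any $x$ and put $y=x_{\mathrm{id}}$. Let $n\in\Delta_M$,
$\gamma=s_l\cdots s_1\in\cW$ and $n^{(i)}=s_i\cdots s_1n$. The maps
$n\mapsto n^{(i)}$ are affine bijections with nonnegative linear parts. So
there is an integer $K_1=K_1(\nu)$ such that all the $n^{(i)}$ belong to
$\Delta_{K_1M}$, unless $n$ is one of $O(M^{\nu-1})$ points with a small
coordinate. If $G$ is not violated at any $n^{(i)}$ then
$x_{\gamma_i}(n^{(i)})=x_{\gamma_{i-1}}(n^{(i-1)})$ for each $i$. This is
(\ref{5.4}) at $n^{(i-1)}$ when $s_i=q_j$, and at $n^{(i)}$ when
$s_i=q_j^{-1}$. Consequently $x_\gamma(n)=y(\gamma n)$. If this is so for all
$\gamma\in\cW$ then $y$ satisfies (a)--(d) at $n$. Therefore
\[
\tilde H_M(y)\leq C_1H_{K_1M}(x)+C_1M^{\nu-1}
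\]
with $C_1=C_1(\nu)$. Taking $M=\lfloor N/K_1\rfloor$ and using (\ref{5.2}) we
obtain (i) with $\delta=\delta_1/C_1$ and $K=2K_1$.
\end{proof}

\section{Divergence of the pressure}\label{sec6}

Intervals below are intervals of integers. Put
$\delta_0=\frac12\delta(2K)^{-\nu}$, which depends only on $\nu$. By Theorem
\ref{thm2.3}, for a fixed system, a fixed $M$ and all large $N$,
\begin{align}
\min_xH_N(x)&\geq\delta_0N^\nu&&\mbox{if }A\cap(N/2K,N/K]=\emptyset,\label{6.1}\\
H_N(x^*)&\leq2N^\nu/M&&\mbox{if }[N/M,N]\subset A.\label{6.2}
\end{align}

\begin{lemma}\label{lem6.1}
For any $J\geq2$ and $\eta>0$ there are arithmetic systems numbered
$i=1,\dots,J$ and sequences $N_{i,j}\to\infty$ as $j\to\infty$ such that for all
large $j$ the rule of the $i$-th system satisfies
\[
H_N(x^*)\leq\eta N^\nu\mbox{ for }N=N_{i,j},\qquad
\min_xH_N(x)\geq\delta_0N^\nu\mbox{ for }N=N_{i',j},\ i'\neq i.
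\]
\end{lemma}
\begin{proof}
Take an integer $M\geq\max(2K,2/\eta)$, put $B=M^J$ and consider the equation
\begin{equation}\label{6.3}
v^2+w^2=Bvw+1 .
\end{equation}
If $(v,w)$ is a solution with $0<v\leq w$ then so is $(Bv-w,v)$, and
$0\leq Bv-w=(v^2-1)/w<v$. By descent, the solutions with $0\leq v\leq w$ are
exactly the pairs $(v_j,v_{j+1})$, where $v_0=0$, $v_1=1$ and
$v_{j+1}=Bv_j-v_{j-1}$. Since $v_{j+1}\geq(B-1)v_j$, the numbers
$s_j=v_j^2+v_{j+1}^2$ satisfy $s_{j+1}\geq(B-1)^2s_j\geq M^Js_j$.

The $i$-th system has unknowns for $v,w,v^2,w^2,vw$ and further unknowns
$w_0,\dots,w_M$. It consists of the equations defining the three products, of
(\ref{6.3}) and of
\[
z-M^{i-1}(v^2+w^2)=w_0,\qquad M^i(v^2+w^2)-z=w_1+\dots+w_M .
\]
Its solvability set is $A_i=\bigcup_j[M^{i-1}s_j,M^is_j]$. For
$N=N_{i,j}=M^is_j$ the interval $[N/M,N]$ lies in $A_i$, while $(N/M,N)$ does
not meet $A_{i'}$ for $i'\neq i$. Now use (\ref{6.1}) and (\ref{6.2}).
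\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
By Lemma \ref{lem6.1} there is a rule $G$ such that each of the inequalities
\begin{equation}\label{6.4}
H_N(x^*)\leq\tfrac14\delta_0N^\nu,\qquad\min_xH_N(x)\geq\delta_0N^\nu
\end{equation}
holds for infinitely many $N$. Let $k_0=|\Sigma|$ and choose distinct points
$p_\sigma$, $\sigma\in\Sigma$ in the support of $X(0)$. Take a continuous
partition of unity $\rho_\sigma$ on $\bbR$ with $\rho_\sigma=1$ near
$p_\sigma$, and set
\[
\hat G(r_1,r_2,r_3)=\sum_{\sigma_1,\sigma_2,\sigma_3}\rho_{\sigma_1}(r_1)
\rho_{\sigma_2}(r_2)\rho_{\sigma_3}(r_3)G(\sigma_1,\sigma_2,\sigma_3).
\]
Given the field $X$, choose letters $x(n)$ independently with probabilities
$\rho_\sigma(X(n))$. The sites $q_1(n),q_2(n),q_3(n)$ are distinct for all but
$O(N^{\nu-1})$ points $n\in\Delta_N$, so the mean of $H_N(x)$ is
$S_N(\hat G)+O(N^{\nu-1})$. Hence always
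$S_N(\hat G)\geq\min_xH_N(x)-O(N^{\nu-1})$. On the other hand, there is $c>0$
such that with probability at least $e^{-cN^\nu}$ we have
$\rho_{x^*(n)}(X(n))=1$ for all $n\in\Delta_{2N}$, and then
$S_N(\hat G)=H_N(x^*)$.

Let $\Phi$ be a polynomial which differs from $\hat G$ by at most $\delta_0/8$
when all three variables lie in the support of $X(0)$. For $N$ satisfying the
first inequality in (\ref{6.4}) we have $S_N(\Phi)\leq\frac38\delta_0N^\nu$
with probability at least $e^{-cN^\nu}$. For large $N$ satisfying the second,
$S_N(\Phi)\geq\frac34\delta_0N^\nu$ almost surely. So $F=2-8\Phi/(3\delta_0)$
satisfies (\ref{2.1}) and (\ref{2.2}). For $\lambda>0$ we get
$Q_N(\lambda F)\geq\lambda-c$ in the first case and $Q_N(\lambda F)\leq0$ in the
second.

For $\nu\geq7$ we use another system. The relation $v=\lfloor\log_2w\rfloor$ is
expressed by $y=2^v$, $w=y+w'$, $y=w'+w''+1$. Apply this operation three times,
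starting from $z$, and require that the result be even. The solvability set is
$\bigcup_j[Z_{2j},Z_{2j+1})$, where $Z_j=2^{2^{2^j}}$. By (\ref{6.1}) and
(\ref{6.2}), for large $j$ all $N\in[Z_j^2,Z_{j+1})$ satisfy the first
inequality in (\ref{6.4}) if $j$ is even and the second if $j$ is odd. These
$N$ account for a fraction $1-o(1)$ of $\sum_{N\leq Z_{j+1}}1/N$, and $Q_N$ is
bounded. So, with $F$ built as above, the logarithmic means have upper limit at
least $\lambda-c$ and lower limit at most $0$.
\end{proof}

To obtain divergence after an arbitrarily small perturbation of $F$ we have to
produce $x^*$ at an arbitrarily small cost in probability. This is where the
bound on the number of its patterns is used.

\begin{lemma}\label{lem6.2}
Let $x^*$ be as in Theorem \ref{thm2.3}(ii) and $0<\rho<1/4$. There are an
integer $R$, a periodic set $\Gamma\subset\bbZ^\nu$ of density at most $4\rho$,
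a function $\omega^*:\Gamma\to\{0,1\}$ and a map $d:\Omega\to\Sigma$ depending
on finitely many coordinates, such that $d(T^n\omega)=x^*(n)$ whenever
$\omega=\omega^*$ on $\Gamma\cap(n+[-R,R]^\nu)$.
\end{lemma}
\begin{proof}
Put each point of $\bbZ_R^\nu$ independently into one of the disjoint sets
$\Gamma_0,\Gamma_1,\Gamma_2$, with probability $\rho$ for each, or into none of
them. For $v\neq0$ there are at least $R^\nu/3$ disjoint pairs $(n,n+v)$, so
$v\notin\Gamma_1-\Gamma_0$ with probability at most $(1-\rho^2)^{R^\nu/3}$.
Thus for large $R$ we can choose these sets so that $\Gamma_1-\Gamma_0$
contains all $v\neq0$, $|\Gamma_2|\geq\rho R^\nu/2$ and their union $\Gamma$
has at most $4\rho R^\nu$ points. For large $R$ we can also give distinct codes
from $\{0,1\}^{\Gamma_2}$ to all patterns of $x^*$ on translates of $\Delta_R$.

Extend the sets periodically to $\bbZ^\nu$. Let $\omega^*=i$ on $\Gamma_i$ for
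$i=0,1$. On the part of $\Gamma_2$ lying in a cube $Rk+\Delta_R$,
$k\in\bbZ^\nu$ let $\omega^*$ be the code of the pattern of $x^*$ in this cube.

Given $\omega$, look for $v\in\Delta_R$ such that $\omega(n)=i$ whenever
$n\in\Delta_R$, $i\in\{0,1\}$ and $n+v\in\Gamma_i$. There is at most one such
$v$, since for $v\neq v'$ some $n\in\Delta_R$ has $n+v\in\Gamma_0$ and
$n+v'\in\Gamma_1$. If $v$ exists and the values $\omega(n-v)$,
$n\in\Gamma_2\cap\Delta_R$ form the code of a pattern, let $d(\omega)$ be the
letter of this pattern at $v$. Otherwise let $d(\omega)$ be a fixed letter. If
$\omega=\omega^*$ on $\Gamma\cap(n+[-R,R]^\nu)$ then for $T^n\omega$ this
procedure finds $v\equiv n$ modulo $R$ and returns $x^*(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
For $k\geq1$ let $U_k$ be the set of $F\in C(\Omega^3)$ such that
$Q_N(\lambda F)$ diverges for all real $\lambda$ with $1/k\leq\lambda\leq k$.
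Since $|Q_N(F)-Q_N(F')|\leq\|F-F'\|_\infty$, the functional
$\limsup Q_N-\liminf Q_N$ is continuous, and $U_k$ is open by compactness. We
show that it is dense. Then $U_1$ and $\bigcap_k(U_k\cap(-U_k))$ are the
required sets.

Let $F_0$ depend on finitely many coordinates and $0<\ve\leq1$. Such functions
are dense, and changing one coordinate of $\omega$ changes $S_N(F_0)$ by at
most a constant $C_0$ independent of $N$. Put $\eta=\ve\delta_0/(4k)$. The
functions $\lambda\mapsto Q_N(\lambda F_0)$ are uniformly bounded and
equicontinuous for $1/k\leq\lambda\leq k$. So for some $J$ they can be split
into $J-1$ classes of diameter at most $\eta$ in the supremum norm. Apply Lemma
\ref{lem6.1} with this $J$ and with $\eta/k$ in place of $\eta$. Here it is
essential that $\delta_0$ does not depend on $J$. By the pigeonhole principle
there are $i\neq i'$ such that for infinitely many $j$ the numbers $N=N_{i,j}$
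and $N'=N_{i',j}$ satisfy
\begin{equation}\label{6.5}
|Q_N(\lambda F_0)-Q_{N'}(\lambda F_0)|\leq\eta\quad\mbox{for }
1/k\leq\lambda\leq k .
\end{equation}
Let $G$ and $x^*$ belong to the $i$-th system. Choose $\rho<1/4$ with
$4\cdot3^\nu\rho\,(kC_0+|\ln\beta_0|)\leq\eta$, take $d$ from Lemma
\ref{lem6.2} and set
\[
F(\omega_1,\omega_2,\omega_3)=F_0(\omega_1,\omega_2,\omega_3)
-\ve G\big(d(\omega_1),d(\omega_2),d(\omega_3)\big).
\]
Then $\|F-F_0\|_\infty\leq\ve$ and $S_N(F)=S_N(F_0)-\ve H_N(x)$, where
$x(n)=d(T^n\omega)$. For large $j$ and $1/k\leq\lambda\leq k$ the lower bound on
$H_{N'}$ gives
\begin{equation}\label{6.6}
Q_{N'}(\lambda F)\leq Q_{N'}(\lambda F_0)-4\eta .
\end{equation}

Let $\Pi$ overwrite $\omega$ by $\omega^*$ on
$\Gamma_N=\Gamma\cap[-R,2N+R]^\nu$. For large $N$ we have
$|\Gamma_N|\leq4\cdot3^\nu\rho N^\nu$. Using (\ref{2.3}) at the sites of
$\Gamma_N$ one at a time we see that $Eg\geq\beta_0^{|\Gamma_N|}E(g\circ\Pi)$
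for any measurable $g\geq0$. By Lemma \ref{lem6.2},
\[
S_N(F)\circ\Pi\geq S_N(F_0)-C_0|\Gamma_N|-\ve H_N(x^*).
\]
Taking $g=\exp(\lambda S_N(F))$ and recalling that $H_N(x^*)\leq\eta N^\nu/k$,
we obtain
\begin{equation}\label{6.7}
Q_N(\lambda F)\geq Q_N(\lambda F_0)-2\eta .
\end{equation}
By (\ref{6.5})--(\ref{6.7}), $Q_N(\lambda F)-Q_{N'}(\lambda F)\geq\eta$ for
infinitely many $j$. Hence $F\in U_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.4}]
By Matiyasevich's theorem \cite{Mat} no algorithm decides whether a polynomial
with integer coefficients has a zero in nonnegative integers. Given such a
polynomial, introduce unknowns for its monomials and their partial products.
This yields an arithmetic system whose solvability set is cofinite if a zero
exists and empty otherwise. Let $G$ be its rule and $F=-bG$ with an integer $b$
such that $b\delta_0\geq2^\nu|\Sigma|+3$. Such $b$ can be computed, because
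$\delta_0$ is a fixed constant. In the first case $H_N(x^*)=o(N^\nu)$, and
prescribing $X=x^*$ on $\Delta_{2N}$ gives
$\liminf Q_N(F)\geq-2^\nu|\Sigma|$. In the second case (\ref{6.1}) gives
$\limsup Q_N(F)\leq-2^\nu|\Sigma|-3$. An algorithm as in the statement would
distinguish the two cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.5}]
We use the reduction of \cite{FGLSS}. Take $G$ as in (\ref{6.4}), an integer
$R$ and a map $\alpha\mapsto(\sigma_1(\alpha),\sigma_2(\alpha),\sigma_3(\alpha))$
of $\Delta_R$ onto $G^{-1}(0)$. For $\alpha,\alpha'\in\Delta_R$ and
$i,j\leq3$ forbid the sets
\begin{gather*}
\{Rn+\alpha,\ Rn+\alpha'\}\quad\mbox{if }\alpha\neq\alpha',\\
\{Rn+\alpha,\ Rq_j^{-1}(q_i(n))+\alpha'\}\quad\mbox{if }
\sigma_i(\alpha)\neq\sigma_j(\alpha').
\end{gather*}
Read the point $Rn+\alpha$ as the prescription $x(q_i(n))=\sigma_i(\alpha)$,
$i=1,2,3$. A subset of $\Delta_{RN}$ contains no forbidden set exactly when it
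has at most one point for each $n$ and its prescriptions are consistent. So the
maximal size of such a subset is $m_N=N^\nu-\min_xH_N(x)$, and $N^{-\nu}m_N$
diverges by (\ref{6.4}).

Write the forbidden sets as $\{p_i(n),p_i'(n)\}$, with $p_i(n)$ the first point
listed above, and for $X(n)\in\{0,1\}$ let
\[
S_N=\sum_{n\in\Delta_N}\Big(\sum_{\alpha\in\Delta_R}X(Rn+\alpha)
-\sum_iX(p_i(n))X(p_i'(n))\Big).
\]
This sum does not decrease if we put $X=0$ outside $\Delta_{RN}$, or at one
point of a forbidden set on which $X=1$. Hence its maximum is $m_N$. It
involves $O(N^\nu)$ variables, so for $\lambda>0$ we have
$|Q_N(\lambda F)-\lambda N^{-\nu}m_N|\leq C$ with $C$ independent of $\lambda$
and $N$. This gives divergence for large $\lambda$.
\end{proof}

\section{Gaussian limits}\label{sec7}

Here we prove Proposition \ref{prop2.6}. Join $n$ and $n'$ if
$q_i(n)=q_j(n')$ for some $i,j$. Each point is joined to at most $\ell^2$
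points, itself included, and families of variables $Y(n)$ with no edge between
them are independent. By the cumulant bound for dependency graphs (\cite{FMN},
Chapter 9) the $r$-th cumulant of the sum over any finite set $B$ satisfies
\begin{equation}\label{7.1}
\Big|\kappa_r\Big(\sum_{n\in B}Y(n)\Big)\Big|\leq
|B|\,r^{r-2}(2\ell^2)^{r-1}\|F\|_\infty^r\leq
|B|\,r!\,(2e\ell^2\|F\|_\infty)^r .
\end{equation}

The joint cumulant of $Y(n^{(1)}),\dots,Y(n^{(r)})$ depends only on which of
the equations $q_i(n^{(a)})=q_j(n^{(b)})$ hold, and it vanishes unless these
equations connect all the indices $1,\dots,r$. By inclusion and exclusion, its
sum over $n^{(a)}$ in $r$ given boxes is a fixed linear combination of the
numbers of solutions, in these boxes, of connected systems of such equations.
The solutions of a connected system, if any, form a coset of a lattice which
projects injectively on each $n^{(a)}$, and so has rank at most $\nu$. For
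boxes with sides $\lfloor Nt^{(a)}_i\rfloor$ their number divided by $N^\nu$
therefore converges.

It follows that the covariances of $\xi_N$ converge and its joint cumulants of
higher orders tend to zero. So the finite dimensional distributions have
Gaussian limits. By (\ref{7.1}) the fourth moment of the centered sum over any
box $B$ is at most $C|B|^2$, which gives tightness by the criterion of
\cite{BW} as in Section 5 of \cite{Ki2}. Furthermore, for
$2e\ell^2\|F\|_\infty|\lambda|<1$ we have
\[
Q_N(\lambda F)=\sum_{r\geq1}N^{-\nu}\kappa_r(S_N)\lambda^r/r!,
\]
and the coefficients converge and are dominated by (\ref{7.1}). This gives an
analytic limit near $0$.

Finally, let $\ell=2$. The arrows $q_1(n)\to q_2(n)$, $n\in\Delta_N$ form
disjoint paths and cycles, which contribute independently to $S_N$. Deleting an
arrow changes the logarithm of an exponential moment by at most
$\|\lambda F\|_\infty$. So, by approximate additivity, a path or a cycle of $k$
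arrows contributes to $\ln Ee^{\lambda S_N}$ an amount $kb+O(1)$, for some
$b=b(\lambda)$, which depends only on its type and length. The numbers of paths
and of cycles of each length are finite linear combinations of the numbers of
chains $q_2(n^{(a)})=q_1(n^{(a+1)})$, open or closed, so after division by
$N^\nu$ they converge as above. There are at most $N^\nu/k$ components of
length at least $k$. Hence $Q_N(\lambda F)$ converges. \qed

\end{document}
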